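\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[KS equations with space-dependent potentials]{Kramers--Smoluchowski equations with space-dependent potentials: the local Kramers law and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reaction-diffusion limit of Seo and Tabrizian to potentials that depend on the spatial position at leading order. For Morse potentials without saddle connections, with arbitrary well depths and barrier heights, and on every exponential time scale, the reaction-diffusion system with the local Kramers rates gives the solution up to an $L^1$ error $O(\sqrt\ep)$. We then identify the limit as $\ep\to0$, also when wells appear and disappear. It is a reaction-diffusion system with interface conditions, and it can exhibit hysteresis. The limit exists for generic potentials at almost every scale, but not for all smooth potentials at all scales.
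\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Kramers--Smoluchowski equation
\begin{equation}\label{KS}
\begin{cases}
\tau_\ep(\rho^\ep_t-a\Delta_x\rho^\ep)=\dv_\xi\big[D_\xi\rho^\ep+\frac1\ep\rho^\ep D_\xi\Phi\big]&\text{in }U\times\bb R^d\times(0,T],\\
\partial_\nu\rho^\ep=0&\text{on }\partial U\times\bb R^d\times(0,T],\\
\rho^\ep=\rho^\ep_0&\text{at }t=0,
\end{cases}
\end{equation}
with a potential $\Phi=\Phi(x,\xi)$ that depends on the position $x$ as well as on the chemical variable $\xi$. It describes a molecule diffusing through a medium that changes its energy landscape from place to place. We ask which reaction-diffusion system governs $\rho^\ep$ when $\ep$ is small.

For $\Phi=\Phi(\xi)$ much is known. The symmetric double well was treated in \cite{PSV,HN,AMPSV,ET}. Seo and Tabrizian \cite{ST} proved weak convergence to a system with constant Kramers rates for several wells of equal depth separated by saddles of equal height. Without the variable $x$, Michel and Zworski \cite{MZ} obtained quantitative estimates uniform in time, and Landim, Lee and Seo \cite{LLS} described all time scales for Morse potentials without saddle connections. Degenerate critical points are studied in \cite{AJV}. Peletier and Schlichting \cite{PS} add to $\Phi/\ep$ a tilt of order one, which changes the rates by bounded factors. Landscapes varying slowly in time are considered in \cite{Fr,FK,Be,SV}, and hysteresis in that setting goes back at least to Freidlin \cite{Fr}. For fast-reaction limits of linear systems, see \cite{St}. We know of no earlier result on \eqref{KS} in which the activation energies depend on $x$.

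In that case the invariant measure is unknown and the dynamics is not reversible, so the energy estimates of \cite{ET,ST} are lost. The rates may be exponentially large in one region and exponentially small in another. They change by a factor of order one when $x$ moves by $\ep$, so a limit theorem for frozen $x$ cannot simply be inserted.

We prove two results. Theorem \ref{t1} states that Kramers' formula may nevertheless be used pointwise in $x$, with error $O(\sqrt\ep)$. Theorem \ref{t2} identifies the limit of $\rho^\ep$ and extends the main theorem of \cite{ST}. Proposition \ref{p1} shows that its hypothesis holds at almost every scale for generic potentials, and that it cannot be dropped.

As in \cite{ET,ST}, we work with test functions adapted to the wells. The new ingredients are two estimates for linear reaction-diffusion systems that do not involve the size of the rates. One bounds the net fluxes in $L^1$. The other shows that a relative error $\eta$ in the coefficients changes the solution by $O(\eta/\sqrt\ep)$. Since Kramers' formula has relative error $O(\ep)$, this is enough.

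Section \ref{s2} states the results. The two estimates are proved in Section \ref{s3}, and the test functions are built in Section \ref{s4}. Sections \ref{s5} and \ref{s6} prove the theorems, and the Appendix proves Proposition \ref{p1}.

\section{Model and Main Results}\label{s2}

\subsection{The potential}
Let $U\subset\bb R^n$ be a bounded smooth domain, and let $a=a(\xi)$ be smooth with $0<\inf a\le\sup a<\infty$. Throughout, $\Phi\in C^\infty(\overline U\times\bb R^d)$ tends to $+\infty$ as $|\xi|\to\infty$, uniformly in $x$, and $D_\xi\Phi\ne0$ outside a compact set. Critical points, orbits and basins refer to the flow $\dot\xi=-D_\xi\Phi(x,\xi)$ with $x$ fixed. The following condition at a point $x$ is the one used in \cite{LLS}.
\begin{itemize}
\item[(M)] $\Phi(x,\cdot)$ is a Morse function, and both unstable orbits of every critical point of index one converge to local minima.
\end{itemize}
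It is an open condition. Where it holds, denote the local minima by $m_1(x),\dots,m_K(x)$ and their basins by $\mc B_i(x)$. Let $\mc S$ be the set of index-one saddles $\sigma=\sigma(x)$ whose unstable orbits end at two different minima, with indices $\sigma^-$ and $\sigma^+$. Let $\mc S_{i,j}$ consist of those with $\{\sigma^-,\sigma^+\}=\{i,j\}$. Writing $-\omega_\sigma$ for the negative eigenvalue of $D^2_\xi\Phi(x,\sigma)$, define the following functions of $x$:
\begin{gather*}
h_i=\Phi(x,m_i),\qquad H_\sigma=\Phi(x,\sigma),\qquad a_i=a(m_i),\\
\mu_i=\frac1{\sqrt{\det D_\xi^2\Phi(x,m_i)}},\qquad
\kappa_\sigma=\frac{\omega_\sigma}{2\pi\sqrt{|\det D^2_\xi\Phi(x,\sigma)|}}.
\end{gather*}
The minima and the saddles in $\mc S$ are the vertices and edges of a connected graph. By Morse theory, the lowest level $H_{i,j}$ at which $m_i$ and $m_j$ can be joined in $\bb R^d$ is the minimum, over paths from $i$ to $j$ in this graph, of the largest $H_\sigma$ on the path.

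\subsection{The local Kramers law}
Put $\gamma=e^{-\Phi/\ep}$ and
\[
\mc Lv=a\Delta_xv+(\tau_\ep\gamma)^{-1}\dv_\xi(\gamma D_\xi v).
\]
Let $P_t$ be the semigroup of the diffusion $(X_t,\Xi_t)$ with generator $\mc L$, reflected at $\partial U$ and killed if it explodes. The solution of \eqref{KS} is understood to be $\rho^\ep(t)=P_t^*\rho_0^\ep$. The process $X$ is a reflected Brownian motion $Y$, with generator $\Delta$, run with the clock $\int_0^ta(\Xi_s)\,ds$.

Consider the system
\begin{equation}\label{RD}
\begin{cases}
\partial_t\alpha_i-\Delta(a_i\alpha_i)=\sum_j(r^\ep_{j,i}\alpha_j-r^\ep_{i,j}\alpha_i)&\text{in }U\times(0,T],\\
\partial_\nu(a_i\alpha_i)=0&\text{on }\partial U\times(0,T],\\
\alpha_i=\alpha_i^0&\text{at }t=0,
\end{cases}
\end{equation}
with the local Kramers rates
\[
r^\ep_{i,j}(x)=\frac1{\ep\tau_\ep\,\mu_i(x)}\sum_{\sigma\in\mc S_{i,j}}\kappa_\sigma(x)\,e^{-(H_\sigma(x)-h_i(x))/\ep}.
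\]
Let $g_i^\ep(x,\cdot)$ be the Gaussian density with mean $m_i(x)$ and covariance $\ep D^2_\xi\Phi(x,m_i)^{-1}$.

\begin{theorem}\label{t1}
Assume that {\rm(M)} holds on $\overline U$ and that the critical points can be labelled continuously on $\overline U$ (as is automatic if $U$ is simply connected). Fix $T>0$ and $\Lambda>1$, and let $e^{-\Lambda/\ep}\le\tau_\ep\le e^{-1/(\Lambda\ep)}$. Let $\alpha^\ep$ solve \eqref{RD}, and put
\[
\mathrm{Err}_\ep(t)=\Big\|\rho^\ep(t)-\sum_i\alpha_i^\ep(t)\,g_i^\ep\Big\|_{L^1(U\times\bb R^d)}.
\]
\begin{enumerate}
\item There are $C,\ep_0>0$, depending only on $U,a,\Phi,T,\Lambda$, such that for $\ep<\ep_0$,
\[
\sup_{0\le t\le T}\mathrm{Err}_\ep(t)\le\mathrm{Err}_\ep(0)+C\sqrt\ep\,\|\alpha^0\|_{H^1(U)}.
\]
\item If $\rho_0^\ep=\rho_0$ is any integrable function and $\alpha^0_i(x)=\int_{\mc B_i(x)}\rho_0\,d\xi$, then $\mathrm{Err}_\ep\to0$ locally uniformly on $(0,T]$.
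\end{enumerate}
\end{theorem}

\begin{rem}
Let $\alpha^0\in H^1$ be nonnegative and nonzero, and let $\mathrm{Err}_\ep(0)=O(\sqrt\ep)$. Then the bounded-Lipschitz distance from $\rho^\ep(t)$ to $\sum_i\alpha^\ep_i\delta_{m_i(x)}\,dx$ is $O(\sqrt\ep)$. No measure carried by the minima does better, because a fixed fraction of the mass lies at distance at least $\sqrt\ep$ from them. We do not claim that this rate is optimal for the masses of the wells alone, or that it is uniform in $T$.
\end{rem}

\subsection{Valleys and the limit system}
We now drop (M). Fix $\lambda>0$ and take the scaling of \cite{ST},
\[
\tau_\ep=\ep^{-1}e^{-\lambda/\ep}.
\]
A \emph{valley} at $x$ is a connected component $W$ of a set $\{\Phi(x,\cdot)<h+\lambda\}$ such that $\min_W\Phi(x,\cdot)=h$. We write $h=h_W$ and call the set of minimizers the \emph{bottom} of $W$. The valleys at $x$ are disjoint and finite in number. We assume:
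\begin{itemize}
\item[(B)] For almost every $x$, all bottom points are nondegenerate minima.
\end{itemize}
Summing over the bottom of $W$, put
\[
\mu_W=\sum\mu_i,\qquad \varpi_W=\mu_W^{-1}\sum\mu_i\delta_{m_i},\qquad a_W=\int a\,d\varpi_W.
\]
Let $\bb X(U)$ be the space of finite signed measures $\alpha=\sum_W\alpha_W(x)\,\varpi_W(d\xi)\,dx$, where $W$ runs over the valleys at $x$, with the total variation norm. Replacing each $\varpi_W$ by the density $\mathbf 1_W\gamma/\int_W\gamma\,d\xi$ defines an isometry $I_\ep:\bb X(U)\to L^1(U\times\bb R^d)$, and $I_\ep\alpha\rightharpoonup\alpha$.

The \emph{cluster} $\mc C(W)$ is the component of $\{\Phi(x,\cdot)\le h_W+\lambda\}$ containing $W$. We call $W$ \emph{isolated} if $\Phi(x,\cdot)>h_W$ on $\mc C(W)\setminus W$. A cluster at $x_0$ is \emph{flat} if
\begin{itemize}
\item it is a union of closures of valleys, whose bottoms are single nondegenerate minima $m_i$;
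\item distinct closures meet only at nondegenerate saddles $\sigma$ of index one;
\item $H_\sigma-h_i\equiv\lambda$ near $x_0$ for these critical points.
\end{itemize}
No condition is placed on its other critical points.

\begin{defn}\label{reg}
A point $x_0\in\overline U$ is \emph{regular} if it is of one of two types.

\emph{Type I.} Condition (M) holds at $x_0$. Every equality $h_i=h_j$ or $H_\sigma=H_{\sigma'}$ valid at $x_0$ is valid near $x_0$. All functions $H_\sigma-h_i$ that equal $\lambda$ at $x_0$ coincide near $x_0$ with one function $E$, and $\partial\{E<\lambda\}$ is Lebesgue null. If there is no such function, put $E\equiv\lambda$.

\emph{Type II.} Every valley at $x_0$ is isolated or lies in a flat cluster. Put $E\equiv\lambda$.
\end{defn}

We attach rates $r_{W,W'}(x)$ to pairs of valleys at a regular point $x_0$. In type II, $r_{W,W'}=\mu_W^{-1}\sum_\sigma\kappa_\sigma$, summed over the saddles in $\overline W\cap\overline{W'}$.

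In type I, choose a bottom point of each valley as its \emph{root}. Let $\bb F$ be the set of spanning forests of the graph with exactly one root in each tree. Define $\bb F_{W,W'}$ in the same way, except that the roots of $W$ and $W'$ share a tree. For a forest $\mathsf F$, put $H(\mathsf F)=\sum_{\sigma\in\mathsf F}H_\sigma(x_0)$ and $\kappa(\mathsf F)=\prod_{\sigma\in\mathsf F}\kappa_\sigma(x)$. With $H^*=\min_{\bb F}H$, set
\begin{equation}\label{forest}
r_{W,W'}=\frac{\sum\{\kappa(\mathsf F):\mathsf F\in\bb F_{W,W'},\ H(\mathsf F)=H^*+h_W(x_0)+\lambda\}}{\mu_W\sum\{\kappa(\mathsf F):\mathsf F\in\bb F,\ H(\mathsf F)=H^*\}}.
\end{equation}

A \emph{chart} at $x_0$ is a smooth domain $U'\subset U$ whose closure is a sufficiently small neighborhood of $x_0$ in $\overline U$. For a valley $W$ at $x_0$, the quantities $h_W,\mu_W,\varpi_W,a_W$ extend to $U'$. In type I we follow the minima in the bottom of $W$. In type II, $W$ continues to a valley at each $x\in U'$, as shown in Lemma \ref{lII}. Write $a\beta=(a_W\beta_W)_W$ and
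\[
(R\beta)_W=\sum_{W'}(r_{W',W}\beta_{W'}-r_{W,W'}\beta_W).
\]
The \emph{local limit problem} is to find $\beta\in C([0,T];L^2(U'))$, with $a\beta\in L^2(0,T;H^1(U'))$ and $R\beta=0$ on $\{E<\lambda\}$, such that
\begin{equation}\label{lim}
\frac d{dt}\int_{U'}\beta\cdot v+\int_{U'}D(a\beta):Dv=\int_{\{E=\lambda\}}R\beta\cdot v
\end{equation}
for all $v\in H^1(U')$ with $R^Tv=0$ on $\{E<\lambda\}$. Thus the reactions are absent where $E>\lambda$, have finite rates where $E=\lambda$, and are instantaneous where $E<\lambda$.

A \emph{Markov semigroup} will mean a strongly continuous semigroup of positive, mass-preserving operators. A set is \emph{polar} if $Y$, started from almost any point, almost surely avoids it. Sets of $\sigma$-finite $\mc H^{n-2}$ measure are polar when $n\ge2$.

\begin{theorem}\label{t2}
Assume {\rm(B)}, and that the non-regular points lie in a polar set.
\begin{enumerate}
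\item In each chart, \eqref{lim} is well posed. Through $\beta\mapsto\sum_W\beta_W\varpi_W\,dx$ it defines a Markov semigroup $S^{U'}_t$ on $\bb X(U')$.
\item These semigroups glue together. There is a unique Markov semigroup $S_t$ on $\bb X(U)$ such that, for every chart $U'$ and every set $Z$ at positive distance from $U\setminus U'$,
\begin{equation}\label{loc}
\|S_t\alpha-S^{U'}_t\alpha\|\le C_{Z,U'}\,t^3\|\alpha\|\quad\text{for all $\alpha$ carried by }Z\times\bb R^d.
\end{equation}
\item If $\alpha^0\in\bb X(U)$ and $\|\rho_0^\ep-I_\ep\alpha^0\|_1\to0$, then for every $T$,
\[
\sup_{0\le t\le T}\|\rho^\ep(t)-I_\ep S_t\alpha^0\|_1\to0 .
\]
In particular, $\rho^\ep(t)\rightharpoonup S_t\alpha^0$ for every $t$.
\end{enumerate}
\end{theorem}

Let $\mc N$ be the set of points where (M) fails, or where an equality $h_i=h_j$, $H_\sigma=H_{\sigma'}$ or $H_\sigma-h_i=H_{\sigma'}-h_j$ holds without holding nearby. It does not depend on $\lambda$. It lies in a countable union of hypersurfaces if $\Phi$ is real analytic and satisfies (M). By the usual transversality theorems, the same is true for generic smooth $\Phi$, bifurcations included.

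\begin{prop}\label{p1}
\begin{enumerate}
\item If $\mc N$ has $\sigma$-finite $\mc H^{n-1}$ measure, the hypotheses of Theorem \ref{t2} hold for almost every $\lambda>0$.
\item Let $n=d=1$, $a\equiv1$ and $\lambda>0$. There are a potential satisfying {\rm(M)} everywhere and an $\alpha^0\in\bb X(U)$ such that $P_T^*I_\ep\alpha^0$ has no weak limit.
\end{enumerate}
\end{prop}

\begin{rem}
(a) In the setting of \cite{ST}, with $\lambda=H-h$, the wells form a flat cluster, the initial data satisfy $\|\rho_0^\ep-I_\ep\alpha^0\|_1\to0$, and \eqref{lim} is the system found there. Lemma \ref{lII} treats one cluster at a time, and allows $U'=U$ if $\Phi=\Phi(\xi)$. It therefore gives \cite[Theorem 2.1]{ST}, with strong convergence, and asks nothing of any other valleys.

(b) If $\Phi=\Phi(\xi)$ satisfies (M), every point is of type I for every $\lambda$. We obtain the counterpart for \eqref{KS} of the hierarchy in \cite{LLS}.

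(c) Consider a double well with depths $E_1(x),E_2(x)$. Suppose that $\lambda$ is a regular value of both, and that the sets $\{E_i\le\lambda\}$ are disjoint. In the limit, species $i$ diffuses freely in $\{E_i>\lambda\}$ and vanishes on $\{E_i\le\lambda\}$. Its outflow through $\{E_i=\lambda\}$ is a surface source for the other species. The state of a molecule thus records which of the two sets it visited last.
\end{rem}

\section{Preliminary Estimates}\label{s3}

Constants $c,C>0$ do not depend on $\ep$, and $O(\ep^\infty)$ means $O(\ep^m)$ for every $m$. Let $M_i,b_i,k_\sigma$ be smooth positive functions on $\overline U$. For $\alpha:U\to\bb R^K$ put
\[
u_i=\alpha_i/M_i,\qquad w_i=b_iu_i,\qquad \nabla_\sigma u=u_{\sigma^+}-u_{\sigma^-},\qquad F_\sigma=-k_\sigma\nabla_\sigma u .
\]
With $k_{i,j}=\sum_{\sigma\in\mc S_{i,j}}k_\sigma$, define
\begin{equation}\label{A}
(A\alpha)_i=\Delta w_i+\sum_jk_{i,j}(u_j-u_i).
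\end{equation}
With the boundary condition $\partial_\nu w=0$, this operator generates a Markov semigroup on $L^1$. Without it, multiplication by $\operatorname{sgn}\alpha_i$ gives Kato's inequality
\begin{equation}\label{kato}
\zeta\|\alpha\|_1\le\|\zeta\alpha-A\alpha\|_1+\|\partial_\nu w\|_{L^1(\partial U)},\qquad\zeta>0 .
\end{equation}
Both facts hold for any nonnegative rates, reversible or not.

We call the coefficients \emph{admissible} if $C^{-1}\le b_i/M_i\le C$ and $\|\log b_i\|_{C^2}\le C/\ep$. They are assumed admissible in this section. No bound on $k_\sigma$ is assumed.

We shall use the inequality
\begin{equation}\label{interp}
\|Dw\|_1\le\eta\|\Delta w\|_1+C\eta^{-1}\|w\|_1\qquad(\partial_\nu w=0,\ 0<\eta\le1),
\end{equation}
which follows from the bound $\|De^{t\Delta}\|_{L^1\to L^1}\le Ct^{-1/2}$ for the Neumann heat semigroup.

\begin{lem}\label{lflux}
If $w\in H^2$ and $\partial_\nu w=0$, then
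\[
\|w\|_{W^{1,1}}+\|\Delta w\|_1+\sum_\sigma\|F_\sigma\|_1\le C\big(\|A\alpha\|_1+\ep^{-2}\|\alpha\|_1\big).
\]
\end{lem}

\begin{proof}
First let $\beta_i>0$ be constants, let $z\in H^2(U;\bb R^K)$, and put $f_i=-\beta_i\Delta z_i+\sum_jk_{i,j}(z_i-z_j)$. We claim that
\begin{equation}\label{lor}
\sum_\sigma\|k_\sigma\nabla_\sigma z\|_1\le2^K\sum_i\big(\|f_i\|_1+\beta_i\|\partial_\nu z_i\|_{L^1(\partial U)}\big).
\end{equation}
Consider the convex function on $\bb R^K$
\[
\Gamma(y)=\sum_{S\subset\{1,\dots,K\}}\max\Big\{\sum_i\beta_i\theta_iy_i:\ \theta\in[0,1]^K,\ \sum_i\beta_i\theta_i=\sum_{i\in S}\beta_i\Big\}.
\]
If the $y_i$ are distinct, each maximizer $\theta$ is obtained by filling the coordinates in decreasing order of $y_i$, and the gradient of the corresponding term is $(\beta_i\theta_i)_i$. If $y_i>y_j$, then $\theta_i\ge\theta_j$ for every $S$, and $\theta_i-\theta_j=1$ for $S=\{l:y_l\ge y_i\}$.

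Let $\Gamma_\eta$ be a mollification at scale $\eta$, and put $\Theta_i=\beta_i^{-1}\partial_i\Gamma_\eta\in[0,2^K]$. Then
\[
(y_i-y_j)(\Theta_i(y)-\Theta_j(y))\ge|y_i-y_j|-C\eta .
\]
Multiply $f_i$ by $\Theta_i(z)$, sum over $i$, and integrate by parts. The interior diffusion term $\int D^2\Gamma_\eta(z)[Dz,Dz]$ is nonnegative. Letting $\eta\to0$ proves \eqref{lor}.

Now take a partition of unity with bounded overlap by functions $\chi$ with supports of diameter at most $\delta\ep$ and with $|D^m\chi|\le C(\delta\ep)^{-m}$. For each $\chi$, let $\beta_i$ be the value of $b_i$ at a point of its support, and put $q_i=\beta_i/b_i$ and $z=\chi u$. On the support, $|q_i-1|\le C\delta$ and $|D^mq_i|\le C\ep^{-m}$ for $m\le2$. Moreover $\beta_iz_i=\chi q_iw_i$ and
\[
f_i=\chi\Delta w_i-\Delta(\chi q_iw_i)-\chi(A\alpha)_i .
\]
Summing \eqref{lor} over $\chi$ and using the trace inequality, we get
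\[
\sum_\sigma\|F_\sigma\|_1\le C\|A\alpha\|_1+C\delta\|\Delta w\|_1+C_\delta\big(\ep^{-1}\|Dw\|_1+\ep^{-2}\|w\|_1\big).
\]
Also $\|\Delta w\|_1\le\|A\alpha\|_1+2\sum_\sigma\|F_\sigma\|_1$. Fix $\delta$ small, and apply \eqref{interp} with $\eta$ a small multiple of $\ep$.
\end{proof}

Call $\alpha$ \emph{moderate} if $\|\alpha\|_1+\ep\sum_i\int|\alpha_i|\log^+|\alpha_i|\le C$. For positive $\alpha$, put
\[
\mc I(\alpha)=\sum_i\int\frac{|Dw_i|^2}{w_i}+\sum_\sigma\int k_\sigma\frac{(\nabla_\sigma u)^2}{u_{\sigma^+}+u_{\sigma^-}} .
\]

\begin{lem}\label{lent}
If $\alpha^0$ is smooth, positive and moderate, then $\alpha(t)=e^{tA}\alpha^0$ is moderate for $t\le T$, and $\int_0^T\mc I(\alpha)\,dt\le C/\ep$.
\end{lem}

\begin{proof}
Testing $\partial_t\sum_i\alpha_i=\Delta\sum_iw_i$ with a smooth $\phi$ such that $\partial_\nu\phi=1$ gives $\int_0^T\int_{\partial U}\sum_iw_i\le C$. Since $(p-q)\log(p/q)\ge(p-q)^2/(p+q)$,
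\begin{align*}
\frac d{dt}\sum_i\int\alpha_i\log u_i+\mc I(\alpha)&\le\sum_i\int Dw_i\cdot D\log b_i\\
&=\sum_i\Big(\int_{\partial U}w_i\,\partial_\nu\log b_i-\int_Uw_i\,\Delta\log b_i\Big).
\end{align*}
The time integral of the right side is $O(1/\ep)$. Finally, $\sum_i\int\alpha_i\log u_i$ differs from $\sum_i\int\alpha_i\log^+\alpha_i$ by $O(1/\ep)$.
\end{proof}

The next lemma bounds the response to a change of coefficients by the square root of the entropy production. This principle is familiar in stochastic thermodynamics; see for instance \cite{PAE}.

\begin{lem}\label{lstab}
Let $\alpha^0$ be moderate and $0<t\le T$.
\begin{enumerate}
\item $\|Ae^{tA}\alpha^0\|_1\le C\ep^{-1/2}t^{-1}$.
\item Let $A'$ have admissible coefficients $M',b',k'$. If $\log(M'_i/M_i)$, $\log(b_i'/b_i)$, $D\log(b_i'/b_i)$ and $\log(k'_\sigma/k_\sigma)$ are bounded by $\eta\le\sqrt\ep$, then
\[
\|e^{tA'}\alpha^0-e^{tA}\alpha^0\|_1\le C\eta\,\ep^{-1/2}.
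\]
\end{enumerate}
\end{lem}

\begin{proof}
By linearity and density, we may take $\alpha^0$ smooth and positive. Put $\alpha'(s)=e^{sA'}\alpha^0$.

We first prove (2) when $M'=M$. For $v$ with $\partial_\nu v=0$, set
\begin{align*}
\mc D(v)&=\langle\alpha',A^*v^2-2vA^*v\rangle\\
&=2\sum_i\int b_iu'_i|Dv_i|^2+\sum_\sigma\int k_\sigma(u'_{\sigma^+}+u'_{\sigma^-})(\nabla_\sigma v)^2,\\
\mc P(v)&=\langle\alpha',(A'^*-A^*)v\rangle\\
&=-\sum_i\int D\big[(1-b_i/b_i')w_i'\big]\cdot Dv_i-\sum_\sigma\int(k'_\sigma-k_\sigma)\nabla_\sigma u'\,\nabla_\sigma v .
\end{align*}
By Cauchy--Schwarz, $|\mc P(v)|\le C\eta(1+\mc I'(\alpha'))^{1/2}\mc D(v)^{1/2}$, where $\mc I'$ is formed with the primed coefficients. Take $v(s)=e^{(t-s)A^*}f$ with $f_i\in C_c^\infty(U)$ and $|f_i|\le1$. Then $|v_i|\le1$, so $\mc D(v^2)\le4\mc D(v)$, and
\[
\frac d{ds}\langle\alpha',v\rangle=\mc P(v),\qquad\frac d{ds}\langle\alpha',v^2\rangle=\mc D(v)+\mc P(v^2).
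\]
By the second identity and Lemma \ref{lent}, $y=\int_0^t\mc D(v)\,ds$ satisfies $y\le C+C\eta\ep^{-1/2}\sqrt y$. Hence $y\le C$, and the first identity gives (2) in this case.

Apply this case to $A'=(1+\eta)A$, divide by $\eta$, and let $\eta\to0$. This proves (1).

It remains to prove (2) when $b'=b$ and $k'=k$. With $q_i=M_i/M_i'$ we have $\partial_s\alpha'=A(q\alpha')$, so
\begin{align*}
\frac d{ds}\,e^{(t-s)A}\alpha'&=Ae^{(t-s)A}(q-1)\alpha',\\
\frac d{ds}\,e^{(t-s)A}q\alpha'&=e^{(t-s)A}(q-1)\partial_s\alpha' .
\end{align*}
Use the first identity on $(0,t/2)$ and the second on $(t/2,t)$. Since $(q-1)\alpha'/\eta$ is moderate, part (1) bounds both right sides by $C\eta\ep^{-1/2}/t$. The mismatches at $s=t/2$ and $s=t$ are $O(\eta)$.
\end{proof}

\section{Construction of the Test Functions}\label{s4}

Fix $N=d+6$. In this section, derivatives without a subscript act on $\xi$.

\subsection{The profile at a saddle}
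Near $\sigma$ write $z=\xi-\sigma(x)=(z_1,z')$, where $z_1$ is the component along the unstable eigenvector, oriented towards $\sigma^+$. For small $r$ and $c$, the convex sets
\[
\mc Q^\pm_\sigma=\{c\,\ep^{1/3}\le\pm z_1\le r,\ |z'|\le c|z_1|\}
\]
satisfy
\begin{equation}\label{cone}
\Phi\le H_\sigma-c'\ep^{2/3}\quad\text{on }\mc Q_\sigma^\pm .
\end{equation}
The following error-function ansatz comes from \cite{BEGK}, and its correction to higher order from \cite{BLM}. We need an $L^1$ version.

\begin{lem}\label{lprof}
For small $r$ there are smooth functions $\varphi_\sigma(x,\xi)\in[0,1]$ on $\{|z|\le2r\}$, whose derivatives of order $m\le2$ in $(x,\xi)$ are $O(\ep^{-m})$, with the following properties. On a fixed neighborhood of
\[
\mc A_\sigma=\{r\le|z|\le2r,\ \Phi\le H_\sigma\}
\]
we have $\varphi_\sigma=\mathbf 1_{\{z_1>0\}}$. On $\{|z|\le r\}$,
\begin{equation}\label{prof}
\tau_\ep^{-1}\dv(\gamma D\varphi_\sigma)=k_\sigma\big[\nu_\sigma^--\nu_\sigma^++O_{L^1}(\ep^N)\big],
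\end{equation}
uniformly in $x$. Here $\nu^\pm_\sigma\le C\ep^{-d}$ are probability densities on $\mc Q^\pm_\sigma$, and
\begin{equation}\label{k}
k_\sigma=\frac{(2\pi\ep)^{d/2}}{\ep\tau_\ep}\,\kappa_\sigma e^{-H_\sigma/\ep}\,[1+O(\ep)].
\end{equation}
\end{lem}

\begin{proof}
Write $\omega=\omega_\sigma$, and let $\bb H$ be the Hessian at $\sigma$. We look for a polynomial $\ell$ in $(z,\ep)$ that makes
\[
\mc R(\ell)=\ep\Delta\ell-D\Phi\cdot D\ell-\ell|D\ell|^2
\]
small. Give $z$ weight one and $\ep$ weight two. For $\ell=\sqrt\omega z_1$ the terms of weight one cancel. Adding a homogeneous polynomial $p$ of weight $m\ge2$ leaves the lower weights unchanged, and adds
\[
\ep\Delta p-|\bb H|z\cdot Dp-\omega p
\]
at weight $m$. In the monomial basis of eigencoordinates this map is triangular with negative diagonal, hence invertible. Finitely many steps give $\ell=\sqrt\omega z_1+O(|z|^2+\ep)$, smooth in $x$, with $\mc R(\ell)=O(\ep^{N+d+2})$ for $|z|\le C\ep^{1/3}$.

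Let $\chi\in C_c^\infty(-2,2)$ be even, equal to $1$ on $[-1,1]$, and nonincreasing on $\bb R_+$. Put
\[
\varphi_\sigma=c_\ep\int_{-\infty}^\ell\chi(\ep^{-1/3}y)\,e^{-y^2/2\ep}\,dy,
\]
where $c_\ep=(2\pi\ep)^{-1/2}[1+O(\ep^\infty)]$ normalizes the full integral to $1$. Near $\mc A_\sigma$ we have $|z_1|\ge c|z|$, which gives the first property. With $\Psi=\Phi+\ell^2/2$,
\[
\dv(\gamma D\varphi_\sigma)=c_\ep e^{-\Psi/\ep}\big[\ep^{-1/3}\chi'(\ep^{-1/3}\ell)|D\ell|^2+\ep^{-1}\chi(\ep^{-1/3}\ell)\mc R(\ell)\big].
\]
On the support of $D\varphi_\sigma$ we have $|z|\le C(\ep^{1/3}+|z'|)$, and therefore $\Psi\ge H_\sigma+c|z'|^2-C\ep$. So the region $|z'|\ge\ep^{2/5}$ contributes $O(\ep^\infty)e^{-H_\sigma/\ep}$. In the remaining region the second term is negligible. The first term is supported there in $\mc Q_\sigma^-\cup\mc Q_\sigma^+$, and it is nonnegative on $\mc Q^-_\sigma$ and nonpositive on $\mc Q^+_\sigma$.

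Define $\tau_\ep k_\sigma$ as the flux of $\gamma D\varphi_\sigma$ through the disc $\{z_1=0,\ |z|\le r\}$. The divergence theorem on the two half-balls gives \eqref{prof}. Laplace's method on the disc gives \eqref{k}, since the terms of relative order $\sqrt\ep$ are odd in $z'$.
\end{proof}

\subsection{A partition of unity}
We need smooth, compactly supported functions $\theta_i(x,\xi)\in[0,1]$ independent of $\ep$, and neighborhoods $V_i$ of the minima, with the following properties.
\begin{itemize}
\item[(P1)] On the ball $\{|z|\le2r\}$ around $\sigma$, $\theta_{\sigma^+}+\theta_{\sigma^-}=1$ and the other $\theta_i$ vanish. Near $\mc A_\sigma$, $\theta_{\sigma^+}=\mathbf 1_{\{z_1>0\}}$.
\item[(P2)] $\theta_i=1$ near the minimizers of $\Phi$ in $V_i$, and $\Phi\ge h_i+c$ on $\supp\theta_i\setminus V_i$.
\item[(P3)] Outside the balls $\{|z|<r\}$, for all $u\in\bb R^K$ and small $\ep$,
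\[
\tau_\ep^{-1}\Big|\dv\Big(\gamma D\sum_iu_i\theta_i\Big)\Big|\le e^{-c/\ep}\Big(\sum_ie^{-h_i/\ep}|u_i|+\sum_\sigma k_\sigma|\nabla_\sigma u|\Big).
\]
\end{itemize}

\begin{lem}\label{lpart}
Under the hypotheses of Theorem \ref{t1}, such functions exist for small $r$, with $V_i=B(m_i(x),r)$.
\end{lem}

\begin{proof}
Let $\Omega_i$ be the closure of the relatively open set $\mc B_i=\{(x,\xi):\xi\in\mc B_i(x)\}$. These sets are invariant under the flow and cover $\overline U\times\bb R^d$. Orbits in $\mc B_i$ that start outside $V_i$ cross $\partial V_i$, so $\Phi\ge h_i+c$ on $\Omega_i\setminus V_i$. Following nearby orbits, a point $(x,\xi)\in\Omega_i$ can be joined to $m_i(x)$ below any level above $\Phi(x,\xi)$. Hence $\Phi\ge H_{i,j}$ on $\Omega_i\cap\Omega_j$ for $i\ne j$.

By invariance, equality can hold only at a critical point, and this point is not a minimum. If a non-minimal critical point lies in $\Omega_i$, then so does another point of its unstable manifold: take a limit of the points at which nearby orbits of $\mc B_i$ leave a small ball. If the index is at least two, the punctured unstable manifold is connected and lies at strictly lower levels, so equality fails. If the index is one, (M) shows that $m_i$ is the endpoint of an unstable orbit. Thus $\Phi>H_{i,j}$ on $\Omega_i\cap\Omega_j$ away from $\mc S_{i,j}$, and for small $r$ only $\Omega_{\sigma^\pm}$ meet the ball around $\sigma$.

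Orbits from $\mc A_\sigma\cap\{\pm z_1>0\}$ cannot cross $\{z_1=0\}$ near $\sigma$, where $\Phi\ge H_\sigma$. For small $r$ they follow the corresponding unstable orbit, so this set lies in $\mc B_{\sigma^\pm}$.

Fix $L>1+\max(h_i+\Lambda,H_\sigma)$, the maximum being over $x$, $i$ and $\sigma$. Take $\theta_i$ supported in a small neighborhood of $\Omega_i\cap\{\Phi\le L\}$, with $\sum_i\theta_i=1$ on $\{\Phi\le L\}$. By compactness, (P1) and (P2) hold, and $\Phi\ge H_{i,j}+c$ on $\supp\theta_i\cap\supp\theta_j$ outside the balls $\{|z|<r\}$.

Near a point of $\supp\theta_j\cap\{\Phi<L\}$, write $\sum_iu_i\theta_i=u_j+\sum_i(u_i-u_j)\theta_i$. Summing along an optimal path in the graph and using \eqref{k}, we find
\[
\tau_\ep^{-1}e^{-H_{i,j}/\ep}|u_i-u_j|\le C\ep^{-d}\sum_\sigma k_\sigma|\nabla_\sigma u| .
\]
This gives (P3) on $\{\Phi<L\}$. On $\{\Phi\ge L\}$ it follows from $\tau_\ep^{-1}\le e^{\Lambda/\ep}$.
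\end{proof}

\subsection{The test functions}
Assume (P1)--(P3). Let $\chi_\sigma$ be a cutoff function supported in $\{|z|<2r\}$ and equal to $1$ on $\{|z|\le r\}$. In the ball around $\sigma$ put
\[
\psi_{\sigma^+}=\chi_\sigma\varphi_\sigma+(1-\chi_\sigma)\theta_{\sigma^+},\qquad\psi_{\sigma^-}=1-\psi_{\sigma^+},
\]
and otherwise put $\psi_i=\theta_i$. Define
\begin{equation}\label{Mb}
M_i=\int\psi_i\gamma\,d\xi,\qquad b_i=\int a\psi_i\gamma\,d\xi,\qquad\pi_i=\frac{\psi_i\gamma}{M_i},\qquad\hat\pi_i=\frac{a\psi_i\gamma}{b_i},
\end{equation}
and $J\alpha=\sum_i\alpha_i\pi_i$. Note that $M_i\ge c\,\ep^{d/2}e^{-h_i/\ep}$. Let $A$ be the operator \eqref{A} with these coefficients and with $k_\sigma$ from Lemma \ref{lprof}. Let $\mc K_i(x)$ be the union of $V_i$ and the sets $\mc Q^\pm_\sigma$ with $\sigma^\pm=i$. For a kernel $p(x,\xi)$, write $p[v]=\int pv\,d\xi$.

\begin{lem}\label{lres}
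Let $w\in H^2$, let $v$ be smooth and bounded, and assume $\partial_\nu w=\partial_\nu v=0$. Then $\mc E(\alpha,v):=\langle J\alpha,\mc Lv\rangle-\langle JA\alpha,v\rangle$ equals
\begin{multline*}
\sum_i\int_U\big\{\Delta_xw_i\,(\hat\pi_i-\pi_i)+2D_xw_i\cdot D_x\hat\pi_i+w_i\Delta_x\hat\pi_i\big\}[v]-\sum_i\int_{\partial U}w_i\,(\partial_\nu\hat\pi_i)[v]\\
+\sum_\sigma\int_UF_\sigma\big\{(\nu^+_\sigma-\pi_{\sigma^+})-(\nu_\sigma^--\pi_{\sigma^-})\big\}[v]
\end{multline*}
up to an error $O(\ep^N)\|v\|_\infty(\|\alpha\|_1+\sum_\sigma\|F_\sigma\|_1)$.

Each of the kernels $\hat\pi_i-\pi_i$, $D_x\hat\pi_i$, $D^2_x\hat\pi_i$ and $\nu^\pm_\sigma-\pi_i$ (with $i=\sigma^\pm$) has integral zero in $\xi$, is $O(\ep^{-d-2})$, and has exponentially small $L^1$ norm outside $\mc K_i(x)$.
\end{lem}

\begin{proof}
We have $aJ\alpha=\sum_iw_i\hat\pi_i$ and $J\alpha=\gamma\sum_iu_i\psi_i$. In the annulus around $\sigma$, $D\psi_{\sigma^\pm}$ is supported in $\{\Phi\ge H_\sigma+c\}$. Hence \eqref{prof} and (P3) give
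\[
\tau_\ep^{-1}\dv\Big(\gamma D\sum_iu_i\psi_i\Big)=\sum_\sigma F_\sigma(\nu_\sigma^+-\nu_\sigma^-)+O_{L^1}(\ep^N)\Big(|\alpha|+\sum_\sigma|F_\sigma|\Big).
\]
On the other hand, $JA\alpha=\sum_i\Delta_xw_i\,\pi_i+\sum_\sigma F_\sigma(\pi_{\sigma^+}-\pi_{\sigma^-})$. Green's formula gives the identity. The kernels are differences or derivatives of probability densities, and their bounds follow from (P2).
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

We first show that solutions of the backward equation are almost constant on each $\mc K_i(x)$. Put $s_\ep=\tau_\ep\ep^{-N-1}$.

\begin{lem}\label{llev}
If $|f|\le1$ and $t\ge s_\ep$, then $|P_tf(x,\xi)-P_tf(x,\xi')|\le C\ep^N$ for $x\in\overline U$ and $\xi,\xi'\in\mc K_i(x)$. The same holds if $\mc K_i$ is enlarged by a fixed compact subset of $\mc B_i$.
\end{lem}

\begin{proof}
It suffices to compare the two laws at time $s_\ep$ in total variation. We first freeze the potential at $\Phi(x,\cdot)$. In the time $\vartheta=t/(\ep\tau_\ep)$, the chemical variable then solves $d\Xi=-D_\xi\Phi\,d\vartheta+\sqrt{2\ep}\,dB$, and $s_\ep$ corresponds to $\vartheta=\ep^{-N-2}$.

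On $\{|z|<2r,\ \Phi<H_\sigma-\frac12c'\ep^{2/3}\}$ we have $|D_\xi\Phi|^2\ge c\,\ep^{2/3}$, and so
\[
(\ep\Delta_\xi-D_\xi\Phi\cdot D_\xi)e^{\Phi/2\ep}=\Big(\frac{\Delta_\xi\Phi}2-\frac{|D_\xi\Phi|^2}{4\ep}\Big)e^{\Phi/2\ep}\le-e^{\Phi/2\ep}.
\]
Thus $\exp(\vartheta+\Phi(x,\Xi)/2\ep)$ is a supermartingale until $\Xi$ leaves this set. By \eqref{cone}, a process started in $\mc Q_\sigma^\pm$ leaves it through $\mc A_\sigma\cap\{\pm z_1>0\}\subset\mc B_{\sigma^\pm}$ before time $C/\ep$, with probability $1-O(\ep^\infty)$. From a compact subset of $\mc B_i$, the process follows the flow into $V_i$ in bounded time and then stays there for any polynomial time, except with exponentially small probability \cite[Chapter 4]{FW}.

Run the two processes independently until time $2C/\ep$, and couple them by reflection afterwards \cite{LR}. Since $\Phi(x,\cdot)$ is uniformly convex on $V_i$, their distance is dominated by a solution of $dZ=-cZ\,d\vartheta+2\sqrt{2\ep}\,dB$. With probability $1-O(\ep^\infty)$, they stay in a fixed ball and coincide from time $\ep^{-2}$ on. Their clocks $\int_0^{s_\ep}a(\Xi)\,dt$ then have ratio $1+O(\ep^N)$. In the frozen dynamics, $Y$ is independent of $\Xi$, and its kernel satisfies $\|\partial_tp_t(x,\cdot)\|_1\le C/t$. So the two frozen laws are within $C\ep^N$.

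Finally, stop the frozen and the true process when $\Xi$ leaves the fixed ball. By Girsanov's theorem, their relative entropy up to time $s_\ep$ is at most
\[
\frac C{\ep^2\tau_\ep}\int_0^{s_\ep}\bb E|X_t-x|^2\,dt\le\frac{Cs_\ep^2}{\ep^2\tau_\ep}=C\tau_\ep\ep^{-2N-4}.
\]
This is exponentially small, and Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume $\|\alpha^0\|_{H^1}=1$, so that $\alpha^0$ is moderate. By Laplace's method with parameters,
\[
M_i=(2\pi\ep)^{d/2}\mu_ie^{-h_i/\ep}[1+O(\ep)],\qquad b_i=a_iM_i[1+O(\ep)],
\]
with remainders in $C^2(\overline U)$, and $\|\pi_i-g_i^\ep\|_{L^1(d\xi)}\le C\sqrt\ep$. The coefficients of $A$ are therefore admissible. Dropping the factors $1+O(\ep)$ here and in \eqref{k} turns $\partial_t\alpha=A\alpha$ into \eqref{RD}. By Lemma \ref{lstab}(2), $\|e^{tA}\alpha^0-\alpha^\ep(t)\|_1\le C\sqrt\ep$. Since $P_t^*$ is a contraction, part (1) will follow from
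\begin{equation}\label{goal}
\sup_{t\le T}\|P_t^*J\alpha^0-Je^{tA}\alpha^0\|_1\le C\ep .
\end{equation}

Let $\bar r=\max k_{i,j}/M_i$. Then $\tau_\ep\bar r$ is exponentially small, because $H_\sigma>h_{\sigma^\pm}$. Put $t_\ep=\tau_\ep e^{c/\ep}$, with $c$ so small that $t_\ep$ and $t_\ep\bar r$ are exponentially small. Smoothing $w^0$ by $e^{t_\ep\Delta}$ gives $\tilde\alpha$ with $\|\tilde\alpha-\alpha^0\|_1\le C\sqrt{t_\ep}$ and $\|A\tilde\alpha\|_1\le C(t_\ep^{-1/2}+\bar r)$. Hence $\|e^{t_\ep A}\alpha^0-\alpha^0\|_1$ is exponentially small. It suffices to prove \eqref{goal} with $e^{tA}\alpha^0$ replaced by $\beta(t)=e^{(t+t_\ep)A}\alpha^0$ and $\alpha^0$ by $\beta(0)$.

Let $f\in C_c^\infty(U\times\bb R^d)$ with $|f|\le1$. Then
\[
\langle P_t^*J\beta(0)-J\beta(t),f\rangle=\int_0^t\mc E(\beta(s),P_{t-s}f)\,ds .
\]
By Lemmas \ref{lflux} and \ref{lstab}(1), the $L^1$ norms of $w$, $Dw$, $\Delta w$, $F_\sigma$ and the trace of $w$, formed from $\beta(s)$, are at most $C\ep^{-2}/(s+t_\ep)$. Lemmas \ref{lres} and \ref{llev} now give
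\[
|\mc E(\beta(s),P_{t-s}f)|\le\frac{C\ep^{-d-4}}{s+t_\ep}\big(\ep^N+\mathbf 1_{\{t-s<s_\ep\}}\big).
\]
Since $\log(1/t_\ep)\le\Lambda/\ep$, the integral is at most $C\ep^{-d-4}(\ep^{N-1}+s_\ep/t_\ep)\le C\ep$. This proves \eqref{goal}.

For (2), the basins have full measure. By contraction we may assume that $\rho_0$ is smooth, with compact support in $\bigcup_i\mc B_i$. Each function $\rho_0\mathbf 1_{\mc B_i}-\alpha_i^0\pi_i$ has integral zero in $\xi$. Lemma \ref{llev} gives $\|P_t^*(\rho_0-J\alpha^0)\|_1\le C\ep^N$ for $t\ge s_\ep$, and we apply (1) to the datum $J\alpha^0$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

Let $P^{U'}_t$ be the semigroup of \eqref{KS} posed on a chart $U'$. We first prove part (1) of the theorem, together with
\begin{equation}\label{locconv}
\sup_{t\le T}\|(P_t^{U'})^*I_\ep\alpha-I_\ep S_t^{U'}\alpha\|_1\to0,\qquad\alpha\in\bb X(U').
\end{equation}
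We use the Trotter--Kato theorem in the following form \cite[Theorem 1.6.1]{EK}. For strongly continuous contraction semigroups on spaces related by isometries, convergence as in \eqref{locconv} follows from the corresponding convergence of the resolvents, for one $\zeta>0$ and a dense set of data.

\subsection{Points of type I}
Here \eqref{RD} reads $\partial_t\alpha=A\alpha$, with the admissible coefficients
\[
M_i=\mu_ie^{-h_i/\ep},\qquad b_i=a_iM_i,\qquad k_\sigma=\kappa_\sigma e^{(\lambda-H_\sigma)/\ep}.
\]
Put $G_\ep=e^{(\lambda-E)/\ep}$. We write $\approx$ for equality up to $O(e^{-c/\ep})$, where $c$ does not decrease when the chart is shrunk.

Let $\phi_W$ be the function on the graph that is $1$ at the root of $W$, is $0$ at the other roots, and is harmonic elsewhere for the conductances $k_\sigma$. Let $u_W$ be the value of $u$ at the root of $W$. Summation by parts gives
\begin{equation}\label{kron}
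\sum_{i,j}\phi_W(i)\,k_{i,j}(u_j-u_i)=\sum_{W'}c_{W,W'}(u_{W'}-u_W),
\end{equation}
where the $c_{W,W'}=c_{W',W}$ are the conductances of the network reduced to the roots. Give a forest the weight $\prod_{\sigma\in\mathsf F}k_\sigma$, divided by the sum of these products over $\bb F$. By the all-minors matrix-tree theorem \cite{Ch}, $c_{W,W'}$ is the total weight of $\bb F_{W,W'}$. Likewise, $\phi_W(i)$ is the total weight of the forests in $\bb F$ that attach $i$ to the root of $W$. In particular $\|\phi_W(i)\|_{C^2}\le C\ep^{-2}$.

\begin{lem}\label{lnet}
\begin{enumerate}
\item $\mu_W^{-1}e^{h_W/\ep}c_{W,W'}\approx G_\ep r_{W,W'}$. If $m_i$ is in the bottom of $W$, then $\phi_{W'}(i)\approx\mathbf 1_{\{W'=W\}}$ in $C^2$.
\item Each $r_{W,W'}$ is either positive or identically zero. Within a closed communicating class, $\mu_Wr_{W,W'}=\mu_{W'}r_{W',W}$.
\item The map $\beta\mapsto\sum_W\beta_W\varpi_W\,dx$ identifies $\{\beta\in L^1:R\beta=0\text{ on }\{E<\lambda\}\}$ with $\bb X(U')$.
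\end{enumerate}
\end{lem}

\begin{proof}
(1) The forests in $\bb F$ are the spanning trees of the graph with all roots merged. The minimal ones have the same multiset of edge heights at $x_0$, so their total heights agree near $x_0$.

Let $\mathsf F\in\bb F_{W,W'}$, and let $\sigma$ be a highest edge on the path between the two roots. At $x_0$ we have $H_\sigma\ge\max(h_W,h_{W'})+\lambda$, and $\mathsf F\setminus\{\sigma\}\in\bb F$. Hence $H(\mathsf F)\ge H^*+h_W(x_0)+\lambda$. In case of equality, $\mathsf F\setminus\{\sigma\}$ is minimal and $H_\sigma-h_W=E$ near $x_0$. This gives the first claim.

Paths in a minimal spanning tree minimize the largest edge height. So no minimal forest attaches a bottom point of $W$ to another root, which gives the second claim.

(2) If $r_{W,W'}>0$, the argument above shows that $h_{W'}\le h_W$ and $W'\subset\mc C(W)$. The heights are thus constant on a communicating class, and both claims follow from \eqref{forest}.

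(3) A minimum $m_i$ is a bottom point exactly when no path with all $H_\sigma<h_i+\lambda$ leads to a lower minimum. If $E(x)\ge\lambda$, these inequalities hold at $x$ exactly when they hold at $x_0$, and the valleys correspond. If $E(x)<\lambda$, they hold at $x$ exactly when $H_\sigma\le h_i+\lambda$ at $x_0$. The valleys at $x$ then correspond to the clusters $\mc C(W)$ at $x_0$ that contain no lower valley.

We claim that the sets of valleys in these clusters are the closed classes. Each such set is closed, by the proof of (2). It remains to see that a closed class containing $W$ contains every valley in $\mc C(W)$. Otherwise, at $x_0$, a path with all $H_\sigma\le h_W+\lambda$ would join the class to a root outside it. By Dirichlet's principle, the sum of the reduced conductances out of the class would be at least $c\,e^{-h_W/\ep}$, contradicting (1).

Finally, $\ker R$ is spanned by the restrictions of $(\mu_W)_W$ to the closed classes.
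\end{proof}

Let $\mathsf H=\{\beta\in L^2(U'):R\beta=0\text{ on }\{E<\lambda\}\}$.

\begin{lem}\label{lfast}
Problem \eqref{lim} is well posed in $\mathsf H$. For large $\zeta$ and $f\in\mathsf H$, the solution of
\begin{equation}\label{slow}
\zeta\beta^\ep-\Delta(a\beta^\ep)-G_\ep R\beta^\ep=f,\qquad\partial_\nu(a\beta^\ep)=0,
\end{equation}
converges in $L^2$ to the resolvent of \eqref{lim} applied to $f$.
\end{lem}

\begin{proof}
We construct a smooth symmetric positive definite matrix $\mathsf S(x)$ such that
\begin{equation}\label{sym}
-\mathsf SR\beta\cdot\beta\ge c|R\beta|^2,\qquad\mathsf Sa\beta\cdot\beta\ge c|\beta|^2 .
\end{equation}
Split $\beta=(\beta_1,\beta_2)$ into transient and recurrent states, so that $R\beta=(R_1\beta_1,B\beta_1+R_2\beta_2)$. The vectors $p=-R_1^{-1}\mathbf 1$ and $q=-(R_1^T)^{-1}\mathbf 1$ are positive. Put $Q=\operatorname{diag}(q_W/p_W)$. The symmetric matrix $QR_1+R_1^TQ$ has nonnegative off-diagonal entries and maps $p$ to a negative vector, so it is negative definite. By Lemma \ref{lnet}(2), $R_2$ is symmetric and nonpositive for the inner product $(\cdot,\cdot)$ with weights $1/\mu_W$. Set
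\[
y=\beta_2-BR_1^{-1}\beta_1,\qquad\mathsf S\beta\cdot\beta=(y,y)+L\,Q\beta_1\cdot\beta_1 .
\]
Then
\[
\mathsf SR\beta\cdot\beta=(R_2y,y)+(BR_1^{-1}\beta_1,R_2y)+L\,QR_1\beta_1\cdot\beta_1,
\]
and $\mathsf Sa\beta\cdot\beta\ge c|\beta_2|^2+(cL-C)|\beta_1|^2$. For large $L$, Young's inequality gives \eqref{sym}.

Apply the first inequality in \eqref{sym} to $\beta+t\beta'$, with $\beta'\in\ker R$ and $t\in\bb R$. It shows that $\mathsf S\ker R\subset\ker R^T$, with equality by dimension. The test functions in \eqref{lim} are therefore the functions $\mathsf S\beta'$ with $\beta'\in\mathsf V=\mathsf H\cap H^1$. The space $\mathsf V$ is dense in $\mathsf H$, because $\ker R(x)$ depends smoothly on $x$ and $\partial\{E<\lambda\}$ is null. The form in \eqref{lim} satisfies G\aa rding's inequality on $\mathsf V$, by \eqref{sym}. Lions' theorem, with the inner product $\int\mathsf S\beta\cdot\beta'$, gives well-posedness.

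Testing \eqref{slow} with $\mathsf S\beta^\ep$ gives $\|\beta^\ep\|^2_{H^1}+\int G_\ep|R\beta^\ep|^2\le C$. Every weak limit thus lies in $\mathsf V$. For $v$ as in \eqref{lim}, $G_\ep R^Tv\to\mathbf 1_{\{E=\lambda\}}R^Tv$ in $L^2$. So the limit solves the resolvent equation, which has only one solution for large $\zeta$.
\end{proof}

The limit resolvent inherits positivity and conservation of mass. Hence \eqref{lim} defines a Markov semigroup on $\bb X(U')$.

\begin{lem}\label{lI}
The convergence \eqref{locconv} holds at points of type I.
\end{lem}

\begin{proof}
Embed vectors indexed by valleys in $\bb R^K$ by setting $(\iota f)_i=\mu_if_W/\mu_W$ if $m_i$ is in the bottom of $W$, and $(\iota f)_i=0$ otherwise. Let $f\in\mathsf H$ and $\alpha=(\zeta-A)^{-1}\iota f$. Then $\alpha$ and $A\alpha$ are bounded in $L^1$, so Lemma \ref{lflux} bounds $\Delta w$ and $F_\sigma$ in $L^1$ by $C\ep^{-2}$.

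If $i$ and $j$ are joined by a path with all $H_\sigma<h_i+\lambda$ at $x_0$, then, summing over this path,
\[
M_i|u_i-u_j|\le\sum_\sigma\frac{M_i}{k_\sigma}|F_\sigma|\approx0\quad\text{in }L^1 .
\]
If $m_i$ is not a bottom point, we can take $h_j<h_i$ and obtain $\alpha_i\approx0$. By \eqref{interp}, $w_i\approx0$ in $W^{1,1}$ for these $i$. If $m_i$ is a bottom point, we take for $j$ the root of its valley. Altogether $\alpha\approx\iota\beta$, where $\beta_W=\mu_We^{-h_W/\ep}u_W$.

Put $\bar w_W=\sum_i\phi_W(i)w_i$. By these estimates and Lemma \ref{lnet}(1), we have, in $L^1(U')$ and $L^1(\partial U')$ respectively,
\[
\bar w_W\approx a_W\beta_W,\qquad\Delta\bar w_W\approx\sum_i\phi_W(i)\Delta w_i,\qquad\partial_\nu\bar w_W\approx0 .
\]
Multiply the equation for $\alpha_i$ by $\phi_W(i)$, sum over $i$, and use \eqref{kron}. This gives $\zeta\beta-\Delta\bar w-G_\ep R\beta\approx f$. Shrink the chart so that $G_\ep\le e^{c/2\ep}$. Then $(\bar w_W/a_W)_W$ solves \eqref{slow} up to exponentially small errors, and \eqref{kato} yields $\|\alpha-\iota\beta^\ep\|_1\to0$.

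By Lemma \ref{lfast} and the Trotter--Kato theorem, $e^{tA}\iota f\to\iota S^{U'}_tf$ uniformly on $[0,T]$. By Laplace's method and dominated convergence, $\|I_\ep f-\sum_i(\iota f)_ig_i^\ep\|_1\to0$, uniformly on compact subsets of $\bb X(U')$. It remains to apply Theorem \ref{t1}(1) on $U'$, which by density holds with error $o(1)$ for data in $L^1$.
\end{proof}

\subsection{Points of type II}
Here an energy estimate, as in \cite{ET,ST}, takes the place of Lemma \ref{llev}.

\begin{lem}\label{lII}
Near a point $x_0$ of type II, the valleys at $x$ correspond bijectively to those at $x_0$. Problem \eqref{lim} defines a Markov semigroup on $\bb X(U')$, and \eqref{locconv} holds.
\end{lem}

\begin{proof}
Consider one cluster $\mc C$, at level $H$, with valleys $W_i$. If it consists of an isolated valley and its surroundings, put $\Omega_1=\mc C$. If it is flat, let $\Omega_i$ be the union of $\overline{W_i}$ and the half-balls $\{|z|\le3r,\ \pm z_1\ge0\}$ around those saddles between different valleys for which $\sigma^\pm=i$. Here $\sigma^\pm$ label the valleys on the two sides of $\sigma$. Choose connected smooth domains $V_i\Subset W_i$ that contain the bottom and the points $z=(\pm r/2,0)$ of the adjacent half-balls.

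A component of a compact set has arbitrarily small relatively open and closed neighborhoods. So there is a cutoff function $\chi(\xi)$, equal to $1$ near $\bigcup_i\Omega_i$ and supported in any given neighborhood of it, such that $\Phi(x_0,\cdot)>H$ on $\supp D\chi$. Let $\theta_i(\xi)$ be $\chi$ times a partition of unity subordinate to small neighborhoods of the $\Omega_i$.

The function $h(x)=\min_{V_i}\Phi(x,\cdot)$ is Lipschitz and does not depend on $i$. For $x$ near $x_0$, (P1) and (P2) hold with $h_i=h$. Outside the balls $\{|z|<r\}$ we have $\Phi\ge h+\lambda+c$ on $\supp D\theta_i$, which gives (P3).

Replace $\theta_i$ inside the adjacent balls $\{|z|<r\}$ by the indicator of the corresponding half-ball. The resulting function is locally constant on $\{\Phi(x,\cdot)<h(x)+\lambda\}$. Hence the $V_i$ lie in distinct valleys at $x$. Being a bottom point is a closed condition on $(x,\xi)$, so every valley at $x$ arises in this way from some cluster.

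Define $A$ and $J$ by \eqref{Mb}. Then $k_\sigma/M_{\sigma^\pm}\to\kappa_\sigma/\mu_{\sigma^\pm}$ uniformly. By (B), $b_i/M_i\to a_{W_i}$ almost everywhere. Also $\|(J-I_\ep)f\|_1\to0$ for $f\in L^1$. Problem \eqref{lim} has bounded rates and no constraint, and it is well posed by Lions' theorem for the unknown $a\beta$. For large $\zeta$ and $f\in L^2$, put $\alpha=(\zeta-A)^{-1}f$. The associated $w$ is bounded in $H^2$, the $F_\sigma$ are bounded in $L^2$, and $\alpha$ converges in $L^2$ to the resolvent of \eqref{lim} applied to $f$. In particular, the limit semigroup is Markov.

Let $v=(\zeta-\mc L)^{-1}g$, with $g\in C_c^\infty$ and $|g|\le1$. Then $\langle Jf,v\rangle-\langle J\alpha,g\rangle=\mc E(\alpha,v)$, so it remains to show that $\mc E(\alpha,v)\to0$ uniformly in $g$. Multiply $\zeta v-\mc Lv=g$ by $v\chi^2e^{(h-\Phi)/\ep}$ and integrate by parts. Since $|v|\le1/\zeta$, and $\tau_\ep^{-1}e^{(h-\Phi)/\ep}\le1$ on $\supp D\chi$, Young's inequality gives
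\begin{equation}\label{cacc}
\iint\chi^2e^{(h-\Phi)/\ep}\big(|D_xv|^2+\tau_\ep^{-1}|D_\xi v|^2\big)\,d\xi\,dx\le C\ep^{-2}.
\end{equation}
On $\mc K_i(x)$ we have $\Phi\le h+\lambda-c\,\ep^{2/3}$, so $\int_{U'}\int_{\mc K_i(x)}|D_\xi v|^2=O(\ep^\infty)$. Each convex set $\mc Q^\pm_\sigma$ in $\mc K_i(x)$ shares a ball of fixed size with $V_i$, so Poincar\'e's inequality holds on $\mc K_i(x)$ with a uniform constant. Therefore $\|p[v]\|_{L^2(U')}=O(\ep^\infty)$ for every kernel $p$ in Lemma \ref{lres}. This disposes of the interior terms.

For the boundary term, take $p=D_x\hat\pi_i$. Then $|p|\le\ep^{-C}\chi e^{(h-\Phi)/\ep}$, and \eqref{cacc} gives $\|p[v]\|_{H^1}\le\ep^{-C}$. Hence
\[
\|p[v]\|^2_{L^2(\partial U')}\le C\|p[v]\|_{L^2}\|p[v]\|_{H^1}=O(\ep^\infty).
\]
The Trotter--Kato theorem gives \eqref{locconv} for data in this cluster, and we sum over the clusters.
\end{proof}

\subsection{Gluing}

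\begin{proof}[Proof of Theorem \ref{t2}]
Part (1) has been proved. The diffusions on $U$ and on $U'$ agree until $X$ reaches $\overline{U\setminus U'}$. The probability that $X$ travels a fixed distance within time $t$ is $O(t^3)$, uniformly in $\ep$. Thus, for $Z$ as in \eqref{loc},
\begin{equation}\label{eloc}
\|(P_t^*-(P_t^{U'})^*)\mathbf 1_Z\rho\|_1\le Ct^3\|\rho\|_1 .
\end{equation}

Let $\Sigma$ be the set of points of $\overline U$ that are not in the relative interior of the closure of any chart. It is closed and polar. Let $Z$ be the complement of its open $\delta$-neighborhood. Partition $Z$ into finitely many Borel sets $Z_l$, each at positive distance from the complement of a chart $U_l$, and put $T_s=\sum_lS_s^{U_l}\mathbf 1_{Z_l}$.

Let $\alpha\in\bb X(U)$ be a probability measure. Let $p(\delta)$ be the probability that $Y$, started from the $x$-marginal of $\alpha$, visits $Z^c$ by time $T\sup a$. Then $p(\delta)\to0$ as $\delta\to0$. For $t=ms+s'\le T$ with $0\le s'<s$, put $\alpha^{\delta,s}(t)=T_{s'}T_s^m\alpha$. We have
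\[
\|P_t^*I_\ep\alpha-P^*_{s'}\mathbf 1_Z(P_s^*\mathbf 1_Z)^mI_\ep\alpha\|_1\le p(\delta).
\]
Applying \eqref{eloc} and \eqref{locconv} to each factor gives
\[
\limsup_{\ep\to0}\sup_{t\le T}\|P_t^*I_\ep\alpha-I_\ep\alpha^{\delta,s}(t)\|_1\le p(\delta)+C_\delta s^2 .
\]
Since $I_\ep$ is an isometry, $\alpha^{\delta,s}$ is uniformly Cauchy as $s\to0$ and then $\delta\to0$. Call the limit $S_t\alpha$, and extend by linearity. This proves (3). Positivity, continuity, the semigroup property and \eqref{loc} pass from $P^*_t$ to $S_t$.

The same comparison bounds the mass lost by $\alpha^{\delta,s}$ by
\[
\sum_{j\le m}\|\mathbf 1_{Z^c}T_s^j\alpha\|\le p(\delta)+C_\delta m^2s^3\le p(\delta)+C_\delta T^2s .
\]
So $S_t$ preserves mass. If $S'$ is another Markov semigroup satisfying \eqref{loc}, then
\[
S_t'\alpha\ge S'_{s'}\mathbf 1_Z(S'_s\mathbf 1_Z)^m\alpha=\alpha^{\delta,s}(t)+O_\delta(s^2).
\]
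Hence $S'_t\alpha\ge S_t\alpha$, and equality follows because the masses agree.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{p1}}

(1) Condition (B) holds because $\mc N$ is null. The open set where (M) holds is covered by countably many sets on which the critical points are labelled. For all but countably many $\lambda$, all the sets $\{H_\sigma-h_i=\lambda\}$ are null. Every point outside $\mc N$ is then of type I.

For closed balls $B,B'\subset\bb R^d$ with rational centers and radii, put
\[
\ell_{B,B'}(x)=\inf_{\text{paths from $B$ to $B'$}}\ \max_{\text{path}}\Phi(x,\cdot)-\min_B\Phi(x,\cdot).
\]
This function is Lipschitz. Suppose that a valley $W$ at $x$ is not isolated. Take $B$ small around a bottom point, and $B'$ small around a point of $\mc C(W)\setminus W$ where $\Phi\le h_W$. Then $\ell_{B,B'}(x)=\lambda$.

So the non-regular points lie in the countable union of the sets $\mc N\cap\{\ell_{B,B'}=\lambda\}$. By Eilenberg's inequality \cite[2.10.25]{Fe}, these sets have $\sigma$-finite $\mc H^{n-2}$ measure for almost every $\lambda$. If $n=1$, then $\mc N$ is countable and they are empty for almost every $\lambda$.

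(2) Let $U=(-1,1)$. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and put
\[
\Phi(x,\xi)=\lambda(\xi^2-1)^2+f_1(x)\chi(-\xi)+f_2(x)\chi(\xi).
\]
For small $f_1,f_2$, (M) holds, and the rates are $r^\ep_{1,2}=\kappa e^{f_1/\ep}$ and $r^\ep_{2,1}=\kappa e^{f_2/\ep}$, with $\kappa$ constant. Let $\phi_k\in C_c^\infty(2^{-k-1},2^{-k})$ take values in $[0,1]$ and equal $1$ near a point $x_k$. Set
\[
f_1=\sum_{k\text{ odd}}\eta_k\phi_k,\qquad f_2=\sum_{k\text{ even}}\eta_k\phi_k,
\]
with $\eta_k>0$ to be chosen. Take a nonnegative $\alpha^0\in\bb X(U)$ whose $x$-marginal has density $1$. The solution of \eqref{RD} then satisfies $\alpha_i\ge0$ and $\alpha_1+\alpha_2\equiv1$.

Let $i=1$ for odd $k$ and $i=2$ for even $k$. Near $x_k$,
\[
\partial_t\alpha_i-\partial_x^2\alpha_i\le\kappa-\kappa e^{\eta_k/\ep}\alpha_i .
\]
Given $\eta_k$, the comparison principle provides $\ep_k<1/k$, independent of the other $\eta_j$, such that $\alpha_i(x_k,t)\le1/k$ for $t\ge T/2$ when $\ep=\ep_k$. We choose the $\eta_k$ inductively, so that $\eta_j\le\ep_k$ for $j>k$ and so that $f_1,f_2$ are smooth and small.

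For $\ep=\ep_k$ we then have $\partial_t\alpha_i-\partial_x^2\alpha_i\le e\kappa$ on $(-1,x_k)$. Comparison gives $\alpha_i(x,T)\le1/k+C(x_k-x)$ there, with $C$ independent of $k$. On a fixed interval $(-\delta,0)$, therefore, $\alpha_1(\cdot,T)\le1/3$ for large odd $k$ and $\alpha_1(\cdot,T)\ge2/3$ for large even $k$. By Theorem \ref{t1}, $P_T^*I_\ep\alpha^0$ has no weak limit. \qed

\end{document}
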